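\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfA}{\mathsf A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calT}{\mathcal T}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\calU}{\mathcal U}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ch}{\operatorname{Ch}}
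\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\AS}{\operatorname{AS}}
\newcommand{\supp}{\operatorname{supp}}

\title[The higher fixed point theorem for Lie groupoids]{The higher fixed point theorem for proper actions of Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a proper action of a Lie groupoid, we pair the localized index of an invariant elliptic operator with invariant cohomology classes on the fixed point set of a compact symmetry, allowing differentials along the base as well as along the fibres. We compute this pairing by a higher Lefschetz formula. This extends the transverse index theorem of Pflaum, Posthuma and Tang beyond the units, and the higher Lefschetz formula of Piazza, Posthuma, Song and Tang from discrete groups to Lie groupoids. For a large class of cocompact actions, the resulting numbers determine the symbol class up to torsion.
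\end{abstract}

\maketitle

\section*{Introduction}

The Lefschetz formula of Atiyah, Segal and Singer and the higher index theorem of Connes and Moscovici refine the index theorem in two independent directions: the first inserts a symmetry into the trace, and the second replaces the trace by a cyclic cocycle. Pflaum, Posthuma and Tang \cite[Thm.~3.1]{ppt} carried out the second refinement for every proper cocompact action of a Lie groupoid. Their cocycles are concentrated at the units and involve no derivatives along the unit space. Here we remove both restrictions.

The closest earlier results beyond \cite{ppt} are the following.
\begin{itemize}
\item[1)] Piazza, Posthuma, Song and Tang \cite{ppst} prove a higher Lefschetz formula for Dirac operators and proper cocompact actions of discrete groups. It was preceded by the degree zero case \cite{ww}, the case of compact orbifolds \cite{pptorb}, and the topological pairings of \cite{crww}.
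\item[2)] For Lie groups, there are fixed point formulas for orbital integrals \cite{hw}, and for the higher orbital integrals attached to parabolic subgroups of reductive groups \cite{hst}.
\item[3)] For \'etale groupoids, the theorem of Connes \cite[III.7.$\gamma$]{connes}, see also \cite{gl}, treats all cohomology classes of the classifying space, at the units. Benameur and Heitsch \cite{bh} prove a fixed point formula on compact foliated manifolds for holonomy invariant currents.
\item[4)] For general Lie groupoids, Perrot \cite{perrot} builds cyclic cocycles from flat partial connections. He allows improper actions, which we do not. He obtains a characteristic class formula at the units, while away from the units his general result is a residue formula.
\end{itemize}

Our setting is as follows. A Lie groupoid $\sfG\rightrightarrows M$ acts properly on a manifold $Z$, with submersive moment map $\mu$. An element $\gamma$ of a compact Lie group acts on the fibres of $\mu$ and commutes with $\sfG$. Finally, $\sfG$ carries a flat partial connection over a foliation $\calT$ of $M$. One can always take $\calT=0$, and for \'etale groupoids one can take $\calT=TM$. Let $\calF$ be the preimage of $\calT$ and $L$ the line bundle of transverse densities. We construct a pairing
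\[
\langle\ ,\ \rangle_\gamma:\ H^\bullet_{\calF,c}(Z^\gamma;\mu^*L)^\sfG\times K_0^{\loc}(\Psi^{-\infty}_{\inv}(Z))\to\C
\]
by an explicit formula in terms of kernels. Our main result, Theorem \ref{main}, states that for an invariant elliptic operator $D$,
\begin{equation}\label{intro}
\langle\alpha,\Ind_{\loc}(D)\rangle_\gamma=
\int_{T^*_\mu Z^\gamma}\pi^*(c\,\alpha)\wedge
\frac{\ch_\gamma(\sigma(D))\wedge\Td(T_\mu Z^\gamma\otimes\C)}{(2\pi i)^n\det(1-\gamma e^{-R_N})}.
\end{equation}
Here $c$ is a cut-off density, $n$ is the fibre dimension of $Z^\gamma$, and $R_N$ is the curvature of its normal bundle. The theorem of \cite{ppt} is the case $\gamma=1$, $\calT=0$, $Z$ cocompact.

Formula \eqref{intro} yields a higher Lefschetz formula for arbitrary Lie groups, at every closed elliptic conjugacy class and for every differentiable cohomology class of the centralizer (Theorem \ref{groups}). For \'etale groupoids it yields an index formula for all classes of the classifying space of the groupoid of loops of a given finite order (Theorem \ref{sector}). Moreover, if $Z$ is cocompact and its stabilizers act faithfully on some invariant vector bundle, these pairings determine the symbol class up to torsion (Theorem \ref{complete}). The pairings of \cite{ppt} do not. All results concern smooth kernels, and we make no claim about extending the cocycles to $C^*$-completions.

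The proof uses neither heat kernels nor the algebraic index theorem. We first extend the Alexander--Spanier pairing of \cite{cm} to equivariant families by a Chern--Simons formula. The link between Chern--Simons forms and cyclic cocycles goes back to Quillen \cite{quillen}, and related descent equations for families of local projections occur in \cite{ks}. The extension is compatible with base change. This lets us use Atiyah's rotation trick \cite{atiyah} to exchange the symbol of $D$ with the Bott symbol. The only index that has to be known is then that of the Bott operator, as in the $K$-theoretic proofs \cite{as1,higson} of the classical theorem.

Section \ref{prelim} sets up invariant integration, the van Est morphism and symbol classes. The pairing is built in Section \ref{pairing} and computed in Section \ref{index}. Section \ref{examples} contains the applications.

\section{Preliminaries}\label{prelim}

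\subsection{Proper actions and flat partial connections}
Manifolds are Hausdorff and second countable, and their dimension may vary between components. We write $|E|=|\bigwedge^{\rm top}E|$, and $o(E)$ for the orientation bundle. Let $\sfG\rightrightarrows M$ be a Lie groupoid with Lie algebroid $\sfA$, and put $\sfG^m=s^{-1}(m)$. As in \cite{ppt}, an arrow $g$ maps the fibre $Z_{t(g)}$ of a $\sfG$-manifold $\mu:Z\to M$ to $Z_{s(g)}$. Unless stated otherwise, moment maps are submersions, not necessarily surjective. A closed invariant set is \emph{$\sfG$-compact} if its quotient is compact.

\begin{definition}[{\cite[\S3]{perrot}}]
A \emph{flat partial connection} on $\sfG$ is a subgroupoid $\calT_\sfG\rightrightarrows\calT$ of $T\sfG\rightrightarrows TM$, consisting of integrable subbundles, such that $ds,dt:\calT_\sfG\to\calT$ are fibrewise isomorphisms.
\end{definition}

We fix one. Each arrow then extends to a germ of a diffeomorphism between leaves of $\calT$. On a $\sfG$-manifold it acts by germs of diffeomorphisms between leaves of $\calF:=(d\mu)^{-1}\calT$. Forms, metrics and connections are always taken along these foliations, so their invariance makes sense.

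Put $\calD=|(TM/\calT)^*|\otimes o(\calT)$, with its Bott connection. A compactly supported $\calD$-valued form on $M$ can be integrated by taking its component of top degree, and Stokes' formula holds. The corresponding line bundle on $\sfG$ satisfies
\begin{equation}\label{dens}
\calD_\sfG\cong s^*\calD\otimes t^*|\sfA^*|\cong t^*\calD\otimes s^*|\sfA^*|.
\end{equation}
The Bott connection of $\calT_\sfG$ induces a flat $\calT$-connection on $|\sfA|$ for which these isomorphisms are parallel. They make $L:=\calD\otimes|\sfA|$ a representation of $\sfG$ with an invariant flat connection. For $\calT=0$ this is the bundle $L$ of \cite{ppt}.

If $q:B\to M$ is a $\sfG$-manifold, then $\sfG\ltimes B$ inherits a flat partial connection over $(dq)^{-1}\calT$, with line bundle $q^*L\otimes o(\ker dq)$. We call the passage from $(\sfG,Z)$ to $(\sfG\ltimes B,B\times_MZ)$ \emph{base change}.

Let $X$ be a proper $\sfG$-manifold. It has a \emph{cut-off density}: a section $c\geq0$ of $\mu^*|\sfA^*|$ whose support meets $\sfG$-compact sets compactly, with $\int_{\sfG^{\mu(z)}}c(g^{-1}z)=1$. Averaging against $c$ produces invariant metrics, connections and partitions of unity. We denote by $H^\bullet_{\calF,c}(X;\mu^*L)^\sfG$ the cohomology of the invariant $L$-valued forms with $\sfG$-compact support. For a compactly supported $\calD$-valued form $\omega$, the average $\Av\omega=\int_{\sfG^{\mu(z)}}(g^{-1})^*\omega$ is such a form. The map $\Av$ commutes with $d$, and $\Av(c\alpha)=\alpha$ for invariant $\alpha$.

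A \emph{relative cycle} on $X$ is an invariant, parity preserving, left $\Omega_\calT(M)$-linear chain map
\[
\tau:\Omega_{\calF,c}(X)\to\Omega_{\calT,c}(M)
\]
which is defined leaf by leaf, by continuous operators depending smoothly on the transverse parameters. The basic example is integration along oriented even dimensional fibres. A relative cycle extends to coefficients in flat line bundles on $M$, and we put
\[
\langle\alpha,\tau\rangle:=\int_M\tau(c\alpha).
\]

\begin{lemma}\label{average}
\begin{enumerate}[(i)]
\item One has $\int_M\tau(\omega)=\langle\Av\omega,\tau\rangle$. Hence $\langle\alpha,\tau\rangle$ is independent of $c$, and for closed $\alpha$ depends only on its class in $H^\bullet_{\calF,c}(X;\mu^*L)^\sfG$.
\item Let $\tau'$ be a relative cycle on a base change $B\times_MX$, with projection $\pr$ to $X$. Suppose that $\tau'(\eta\wedge\pr^*\omega)=\eta\wedge q^*\tau(\omega)$ for compactly supported forms $\eta$ on $B$. Then $\langle\alpha',\tau'\rangle=\langle\pr_*\alpha',\tau\rangle$.
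\end{enumerate}
\end{lemma}

\begin{proof}
(i) By invariance, the pull-backs of $\tau$ along $s$ and $t$ define the same operator on the family $\{(g,z):s(g)=\mu(z)\}\to\sfG$. Apply it to the form $c(z)\,(g^{-1})^*\omega$, which has compact support by properness. By \eqref{dens} the result can be integrated over $\sfG$. In a foliation chart, integration along the fibres of $s$ or $t$ is integration over a parameter, so it commutes with $\tau$. Integrating first along $s$ gives $\int_M\tau(c\Av\omega)$, and integrating first along $t$ gives $\int_M\tau(\omega)$. For the consequences, take $\omega=c'\alpha$ with $c'$ another cut-off density, and $\omega=d(c\eta)$ when $\alpha=d\eta$.

(ii) We define fibre integration with the vertical differentials on the left, so that $\int_B=\int_Mq_*$. Then $q_*\tau'=\tau\pr_*$ on the forms $\eta\wedge\pr^*\omega$, and these span a dense subspace. Now use the cut-off density $\pr^*c$.
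\end{proof}

\subsection{The van Est morphism}\label{vanest}
From now on $Z$ is a proper $\sfG$-manifold, and $\Gamma$ is a compact Lie group topologically generated by an element $\gamma$. The group $\Gamma$ acts on $Z$, preserves each fibre and commutes with $\sfG$. \emph{Invariant} means invariant under both actions, and $c$ is taken $\Gamma$-invariant. Put $X=Z^\gamma$. This is a proper $\sfG$-manifold, because $TX=(TZ|_X)^\Gamma$ maps onto $TM$. We write $T_\mu Z|_X=T_\mu X\oplus N$.

A \emph{cochain} of bidegree $(l,k)$ assigns to each leaf $Q$ of $\calT$ a section
\[
\varphi(b;y_0,\dots,y_k)\in\textstyle\bigwedge^lT_b^*Q,\qquad b\in Q,\quad y_i\in\mu^{-1}(Q),
\]
which is $\Gamma$-invariant in each $y_i$ separately and smooth in foliation charts. We only keep its germ along the fibre product $\{b=\mu(y_0)=\dots=\mu(y_k)\}$. The differential is $\partial=d+(-1)^l\delta$, where $d$ acts on $b$ and
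\[
\delta\varphi=\sum_i(-1)^i\varphi(b;y_0,\dots,\widehat{y_i},\dots,y_{k+1}).
\]

\begin{definition}
A \emph{filling} is a $\sfG$-equivariant system of smooth maps
\[
h_k(b,t;y_0,\dots,y_k)\in X_b,\qquad t\in\Delta^k,\quad k\geq0,
\]
defined, as germs in the above sense, near the diagonal of $X$. We require that $h_k$ is $\Gamma$-invariant in each $y_i$, that on the face $t_i=0$ it equals $h_{k-1}$ with $y_i$ omitted, and that $h_k(\mu(z),t;z,\dots,z)=z$ for $z\in X$.
\end{definition}

To construct one, choose an invariant metric. For $b$ near $\mu(y)$, let $r_b(y)$ be the point of $Z_b$ nearest to $y$. Let $h_k$ be the point of $X_b$ minimizing $\sum t_i\operatorname{dist}(\cdot,r_b(y_i))^2$, for the distance in $Z_b$. On the diagonal of $X$ the minimum is nondegenerate, so the implicit function theorem applies. This filling is symmetric under permutations of the vertices. Any two fillings are joined by a path of fillings, using geodesics in $X_b$.

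For a form $\omega$ on $X$ put
\[
I\omega=\sum_k\int_{\Delta^k}h_k^*\omega,
\]
where the pull-back is taken in the variables $(b,t)$ and the $dt_i$ are written on the right. The sum is finite. Stokes' formula and the condition $h_k\in X_b$ give
\begin{equation}\label{I}
Id=\partial I,\qquad I(\mu^*\eta\wedge\omega)=\eta\wedge I\omega.
\end{equation}

Next consider smooth families $\nu(g_0,\dots,g_p)\in\bigwedge^l\calT_m^*\otimes L_m$, with $g_i\in\sfG^m$, which are invariant under left translation. They form a complex with differential $d+(-1)^l\delta$, where $d$ moves the $g_i$ along the leaves of $\calT_\sfG$. We denote its cohomology by $H^\bullet_\calT(\sfG;L)$. For $\calT=0$ this is $H^\bullet_{\rm diff}(\sfG;L)$. For $\sfG$ \'etale and $\calT=TM$ the complex is that of Bott and Shulman, and computes $H^\bullet(B\sfG;o(TM))$.

Over a small plaque, the leaves of $\calT_\sfG$ identify compact parts of the fibres $\sfG^m$ with each other. On a manifold mapping to this plaque, let $w=(w_g)$ be a smooth family of compactly supported densities in the variable $g$, of integral one. Put
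\[
\Phi(\nu;w)=\sum_p\int_{g_0,\dots,g_p}\nu(g_0,\dots,g_p)\wedge w_{g_0}\,dw_{g_1}\wedge\dots\wedge dw_{g_p}.
\]
Since $\int w_g=1$ and $\int dw_g=0$, this is a chain map in $\nu$. With $c_g(z)=c(g^{-1}z)$ we obtain two chain maps
\[
\Phi_X(\nu)=\Phi(\nu;c_g|_X),\qquad
\varphi_\nu=\sum_k\int_{\Delta^k}\Phi\Big(\nu;\sum_i t_ic_g(y_i)\Big),
\]
where the second integrand is again a form in $(b,t)$. The first takes values in invariant forms on $X$; for $\calT=0$ it is the cut-off formula for the van Est map of \cite{crainic,ppt}. The second takes values in invariant cochains defined along the whole fibre products.

\begin{lemma}\label{compare}
If $\nu$ is a cocycle, then near the diagonal of $X$ the difference $\varphi_\nu-I\Phi_X(\nu)$ is the coboundary of an invariant cochain.
\end{lemma}

\begin{proof}
The families $w_g=(1-\lambda)\sum t_ic_g(y_i)+\lambda\,c_g(h_k)$ are compatible with faces, and $\Phi(\nu;w)$ is a closed form in $(b,t,\lambda)$. Integrate it over $\Delta^k\times[0,1]$ and apply Stokes' formula.
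\end{proof}

\subsection{The invariant pseudodifferential calculus}
Operators are smooth, properly supported families of classical pseudodifferential operators on the fibres of $\mu$, acting in invariant hermitian vector bundles; cf.\ \cite[\S1.3]{ppt}. For $K\subset Z$ $\sfG$-compact and $\epsilon>0$, an operator is \emph{$(K,\epsilon)$-small} if each pair in the support of its kernel with one entry in $K$ is at fibre distance less than $\epsilon$. The words ``sufficiently small'' refer to a suitable choice of $(K,\epsilon)$.

One can average operators by $A\mapsto\int g(cA)g^{-1}$, and multiply kernels by invariant functions equal to $1$ near the diagonal. Thus invariant principal symbols have arbitrarily small invariant quantizations, and invariant elliptic operators have arbitrarily small invariant parametrices.

Consider invariant pairs $(P,e)$ on bundles $E^+\oplus E^-$, where $e$ is the projection onto $E^-$, $P^2=P$, and $P-e$ is smoothing. Let $K_0(\Psi_{\inv}^{-\infty}(Z))$ be the group they generate under direct sum, modulo isomorphism, smooth homotopy and the pairs $(e,e)$. It receives the algebraic $K_0$ of the smoothing operators on any fixed bundle, because equivalent idempotents are stably homotopic. Using only $(K,\epsilon)$-small pairs and homotopies, and taking the inverse limit, gives $K_0^{\loc}(\Psi_{\inv}^{-\infty}(Z))$.

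If $D$ is elliptic with parametrix $D'$, put $S_0=1-D'D$, $S_1=1-DD'$ and
\begin{equation}\label{idem}
P=\begin{pmatrix}S_0^2&S_0(1+S_0)D'\\ S_1D&1-S_1^2\end{pmatrix}.
\end{equation}
This defines $\Ind(D)$. Cutting down the kernels of $D$ and $D'$ defines $\Ind_{\loc}(D)$. Different choices are joined by linear paths.

A \emph{symbol} is an invariant morphism $a:E^+\to E^-$ of bundles on $T_\mu^*Z$ whose \emph{support}, the set where $a$ is not invertible, is proper over $Z$. Let $\calK(Z)$ be the group generated by symbols under direct sum, modulo isomorphism, homotopy and symbols with empty support. The product
\[
a\#b=\begin{pmatrix}a\otimes1&-1\otimes b^*\\1\otimes b&a^*\otimes1\end{pmatrix}
\]
of two morphisms is invertible wherever one of them is.

\begin{lemma}\label{symbols}
\begin{enumerate}[(i)]
\item One has $[a^*]=-[a]$. Two symbols which agree on an invariant neighbourhood of both supports have the same class.
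\item Let $a$ be given on an invariant open subset of $T^*_\mu Z$, with support closed in $T_\mu^*Z$ and proper over $Z$. If $E^-$ extends to $T_\mu^*Z$, then $a$ extends to a symbol with the same support. The same holds for homotopies.
\item The localized index factors through a homomorphism on $\calK(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a,a'$ be the two symbols. Choose an invariant function $\varrho$ equal to $1$ on their supports and supported where the symbols, and their metrics, agree. Then $\left(\begin{smallmatrix}a&-\lambda\varrho\\ \lambda\varrho&a'^*\end{smallmatrix}\right)$ is invertible for $\lambda>0$. Hence $[a]+[a'^*]=0$, and this also applies to $a'=a$.

(ii) Use $a$ to glue $E^+$ to the restriction of $E^-$ to the complement of the support.

(iii) Radial parallel transport identifies $E^\pm$ with pull-backs from $Z$. Restrict $a$ to an invariant sphere bundle enclosing its support, extend homogeneously of degree zero, and quantize. This works with parameters. So homotopic symbols, or different choices, give smooth paths of small elliptic operators and parametrices, hence of idempotents \eqref{idem}. A symbol with empty support is homotopic to a bundle isomorphism on $Z$, for which $P=e$. Finally, an operator of order $m$ is joined to one of order zero by composing with quantizations of $(1+|\xi|^2)^{-\lambda m/2}$. Derivatives in $\lambda$ only introduce powers of $\log|\xi|$, so the usual parametrix construction has smoothing remainders that are smooth in $\lambda$.
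\end{proof}

\section{The analytic index pairing}\label{pairing}

\subsection{The trace}
Fix a pair $(P,e)$ on $E=E^+\oplus E^-$. Choose an invariant complement of $T_\mu Z$ in $\calF$ and invariant connections on $E^\pm$. Over a leaf of $\calT$, horizontal differentiation gives a connection $\nabla$ on the bundle with fibres $C^\infty(Z_b;E)$. Its curvature is a two-form with values in vertical differential operators. The fibrewise trace of a form-valued smoothing family $A$ with compactly supported kernel satisfies
\[
d\Tr(\gamma A)=\Tr(\gamma[\nabla,A]),
\]
see \cite[Ch.~9]{bgv}. It vanishes on graded commutators of $A$ with $\Gamma$-invariant operators.

Let $f_0,\dots,f_k$ be $\Gamma$-invariant compactly supported functions. Let $\varepsilon_0,\dots,\varepsilon_k$ be odd variables, anticommuting with each other, with odd forms and with $d$. Put $\psi=\sum\varepsilon_jf_j$ and
\[
\Ch(\psi)=P\exp\big(-(P(\nabla+\psi)P)^2\big)-e\exp\big(-(e(\nabla+\psi)e)^2\big).
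\]
Both exponentials are finite sums, and their difference is smoothing. Define the form $\cs_k(f_0,\dots,f_k)$ on the base by
\[
\Tr\big(\gamma\psi\Ch(\psi)\big)=\varepsilon_0\cdots\varepsilon_k\,\cs_k(f_0,\dots,f_k)+\text{terms of lower degree in }\varepsilon.
\]
It is multilinear and alternating, has the parity of $k$, and makes sense as long as one $f_j$ has compact support. For a form $\eta$ on the base, set
\begin{equation}\label{tau}
\tau_P(\eta\otimes f_0\otimes\dots\otimes f_k)=\frac{(-1)^{k(k-1)/2}}{k+1}\,\eta\wedge\cs_k(f_0,\dots,f_k).
\end{equation}

When the trace is written out, it is a finite sum of fibre integrals of smooth kernels against derivatives of the $f_j$. Hence $\tau_P$ extends continuously to compactly supported cochains.

The same expansion describes the support of $\tau_P$. Let $\calU\subset Z\times_MZ$ be a closed invariant set, proper over both factors, which contains the diagonal and the support of $P$. Let $\Sigma_k(\calU)$ be the set of $(k+1)$-tuples taken from the $\Gamma$-orbits of the points of a chain
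\[
z_0,z_1,\dots,z_\ell=\gamma z_0,\qquad(z_j,z_{j+1})\in\calU.
\]
Here $\ell$ is a bound for the number of factors $P$. It depends only on the rank of $\calT$ and on the finitely many degrees $k$ in use. Then $\tau_P(\varphi)$ depends only on a finite jet of $\varphi$ along these sets, and it is defined whenever $\supp\varphi$ meets them compactly.

\begin{proposition}\label{chain}
One has $\tau_P\partial=d\tau_P$. The map $\tau_P$ commutes with pull-back of the base. If $W$ is an invariant bundle on $M$ with invariant connection, then
\[
\tau_{P\otimes1_W}(\varphi)=\tau_P(\varphi)\wedge\ch_\gamma(W),\qquad\ch_\gamma(W):=\tr(\gamma e^{-\nabla_W^2}).
\]
\end{proposition}

\begin{proof}
Consider pairs $(A,A')$ of $\Gamma$-invariant operators with smoothing difference. On the ideal of pairs with compactly supported kernels, $\Tr(\gamma(A-A'))$ is a graded trace, because
\[
[A,B]-[A',B']=[A-A',B]+[A',B-B'].
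\]
This trace intertwines $[\nabla,\cdot]$ with $d$, and all terms of positive degree in $\varepsilon$ lie in the ideal. We may therefore apply the Chern--Weil transgression formula to the idempotent $(P,e)$ and the compressions of $\nabla+\lambda\psi$:
\[
\frac{d}{d\lambda}\Tr\big(\gamma\Ch(\lambda\psi)\big)=-d\Tr\big(\gamma\psi\Ch(\lambda\psi)\big).
\]
Let $C$ be the coefficient of $\varepsilon_0\cdots\varepsilon_k$ in $\Tr(\gamma\Ch(\psi))$. Comparing coefficients gives
\[
(k+1)\,C=(-1)^k\,d\cs_k(f_0,\dots,f_k).
\]
Now adjoin an odd variable $\varepsilon$ for the constant function $1$. It does not change the curvatures, so $\Ch(\varepsilon+\psi)=\Ch(\psi)$. Hence $\cs_{k+1}(1,f_0,\dots,f_k)=C$. Since $\cs_{k+1}$ is alternating,
\[
\cs_{k+1}\big(\delta(f_0\otimes\dots\otimes f_k)\big)=(k+2)\,C=(-1)^k\frac{k+2}{k+1}\,d\cs_k(f_0,\dots,f_k).
\]
With the constants in \eqref{tau}, this says $\tau_P\delta=d\tau_P$ on $f_0\otimes\dots\otimes f_k$. The Leibniz rule and continuity give the first claim.

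The second claim is clear from \eqref{tau}, using the pulled back connection. For the third, tensoring with $W$ adds to both curvatures the term $\nabla_W^2$. It commutes with all other terms, so the exponentials and the trace factorize.
\end{proof}

\begin{remark}\label{explicit}
Let $\calT=0$, and let $\kappa$ be the kernel of $P-e$. Since $\psi e\psi=0$, we have
\[
\Tr(\gamma\psi\Ch(\psi))=\sum_k\frac{(-1)^k}{k!}\Tr\big(\gamma(\psi(P-e))^{2k+1}\big).
\]
For an alternating cochain $\varphi$ of degree $2k$ this gives
\[
\tau_P(\varphi)=\frac{(2k)!}{k!}\int\varphi(z_0,\dots,z_{2k})
\tr\big(\gamma\kappa(\gamma^{-1}z_0,z_1)\kappa(z_1,z_2)\cdots\kappa(z_{2k},z_0)\big).
\]
For $\gamma=1$ this is the expression used in \cite{cm,ppt}. The numerical factor is the one which \cite{ppt} includes in the noncommutative Chern character; compare the introduction of \cite{ppst}.
\end{remark}

\subsection{The pairing}
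Let $O\subset X$ be invariant and open, with $\sfG$-compact closure. Near $\overline O$, a point that $\gamma$ moves very little is close to $X$, uniformly by invariance. So for sufficiently small $P$, the tuples of $\Sigma_k$ near $\overline O$ lie in the domain of the filling. For $\omega$ compactly supported in $O$, we extend $I\omega$ by zero away from $\overline O$. By \eqref{I} and Proposition \ref{chain}, $\tau_PI$ is then a relative cycle on $O$. For a closed invariant $L$-valued form $\alpha$ with $\sfG$-compact support in $O$, define
\begin{equation}\label{defpair}
\langle\alpha,(P,e)\rangle_\gamma:=\int_M\tau_P\big(I(c\alpha)\big).
\end{equation}

\begin{proposition}\label{welldef}
Formula \eqref{defpair} defines a pairing
\[
\langle\ ,\ \rangle_\gamma:\ H^\bullet_{\calF,c}(X;\mu^*L)^\sfG\times K_0^{\loc}(\Psi^{-\infty}_{\inv}(Z))\to\C
\]
which is independent of all choices. Under base change,
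\[
\langle\alpha',q^*(P,e)\rangle_\gamma=\langle\pr_*\alpha',(P,e)\rangle_\gamma.
\]
\end{proposition}

\begin{proof}
The expression is additive and vanishes for $P=e$. Lemma \ref{average}(i) shows that it is independent of $c$ and of the representative $\alpha$.

On $B\times_MZ$ use the pulled back connection and the filling
\[
h'_k\big(b,t;(b_0,y_0),\dots,(b_k,y_k)\big)=\big(b,h_k(q(b),t;y_0,\dots,y_k)\big).
\]
Then $I'(\eta\wedge\pr^*\omega)$ is the product of $\eta$ with the pull-back of $I\omega$. Proposition \ref{chain} and Lemma \ref{average}(ii) give the base change formula for these choices.

Now take a path of small pairs, connections and fillings, indexed by $\lambda\in\R$ and constant on $\lambda\leq0$ and on $\lambda\geq1$. It is a single set of data over $B=\R\times M$. Pair it with $\varrho(\lambda)d\lambda\wedge\alpha$, where $\varrho$ has compact support and integral one. The class of this form does not depend on $\varrho$. By the base change formula, choosing $\varrho$ supported in $\lambda<0$ or in $\lambda>1$ gives the pairings at the two ends of the path. So these agree.
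\end{proof}

For classes coming from the groupoid, no localization is needed. Call $\calU$ \emph{$\gamma$-compact} if the sets $\Sigma_k(\calU)$ are $\sfG$-compact for all $k$ and all chain lengths $\ell$. This forces $X$ to be $\sfG$-compact, and it is automatic when $Z$ is cocompact.

\begin{proposition}\label{global}
Let $\calU$ be $\gamma$-compact and let $\nu$ be a cocycle. For pairs supported in $\calU$, the number
\[
\langle\nu,(P,e)\rangle_\gamma:=\int_M\tau_P\big(c(y_0)\varphi_\nu\big)
\]
depends only on $[\nu]\in H^\bullet_\calT(\sfG;L)$ and on the homotopy class of $P$ within $\calU$. For sufficiently small $P$ it equals $\langle\Phi_X(\nu),(P,e)\rangle_\gamma$.
\end{proposition}

\begin{proof}
Here $c(y_0)$ is transported to $b$ by the flat connection. The proof of Lemma \ref{average}(i) applies unchanged to germs of cochains along the sets $\Sigma_k(\calU)$, with $c(y_0)$ as cut-off density. It shows that $\int_M\tau_P(\varphi)$ depends only on $\Av\varphi$, and that $\int_M\tau_P(c(y_0)\partial\chi)=0$ for invariant $\chi$. This gives the dependence on $[\nu]$ only. Independence of $\nabla$ and homotopy invariance follow as above, using $\varrho(\lambda)d\lambda\wedge\varphi_\nu$. The homotopy in Lemma \ref{compare}, applied between two cut-off densities, gives independence of $c$. Finally, $I(c\Phi_X(\nu))$ and $c(y_0)I\Phi_X(\nu)$ have the same average, so Lemma \ref{compare} gives the last assertion.
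\end{proof}

\section{The index theorem}\label{index}

Identify $T_\mu^*X$ with the fixed point set in $T_\mu^*Z$, and let $\pi$ be its projection to $X$. Orient its fibres over $M$ by $(\sum d\xi_j\wedge dx_j)^n$, where $n$ is the locally constant rank of $T_\mu X$. For a symbol $a$, choose invariant connections $\nabla_\pm$ on $E^\pm|_{T^*_\mu X}$ which $a$ intertwines outside a set proper over $X$, and put
\[
\ch_\gamma(a)=\tr(\gamma e^{-\nabla_+^2})-\tr(\gamma e^{-\nabla_-^2}).
\]
Let $R_X$ and $R_N$ be the curvatures of invariant metric connections on $T_\mu X$ and $N$. Set
\[
\Td(T_\mu X\otimes\C)=\det\frac{R_X}{1-e^{-R_X}},\qquad
\AS_\gamma(a)=\frac{\ch_\gamma(a)\wedge\Td(T_\mu X\otimes\C)}{(2\pi i)^n\det(1-\gamma e^{-R_N})}.
\]
Note that curvatures are not divided by $2\pi i$.

\begin{theorem}\label{main}
Let $\sfG$ be a Lie groupoid with a flat partial connection, acting properly on $Z$. Let $\gamma$ topologically generate a compact Lie group which acts on the fibres of $Z$ and commutes with $\sfG$. For every invariant elliptic pseudodifferential operator $D$ and every $\alpha\in H^\bullet_{\calF,c}(Z^\gamma;\mu^*L)^\sfG$,
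\[
\langle\alpha,\Ind_{\loc}(D)\rangle_\gamma=\int_{T_\mu^*Z^\gamma}\pi^*(c\,\alpha)\wedge\AS_\gamma(\sigma(D)).
\]
\end{theorem}

\begin{remark}
The integral is taken first along the fibres and then over $M$. Suppose that $\gamma=1$, $\calT=0$ and $\deg\alpha=2k$. For the symmetric filling, $I\alpha$ is an alternating Alexander--Spanier cocycle representing $\alpha$. By Remark \ref{explicit}, the left side is then the pairing of \cite{ppt}. Dividing the curvatures by $2\pi i$ turns the constant on the right into $(2\pi i)^{-k}$, and we recover \cite[Thm.~3.1]{ppt}.
\end{remark}

Together with Proposition \ref{global}, the theorem computes the global pairing.

\begin{corollary}
If $Z$ is cocompact and $\nu\in H^\bullet_\calT(\sfG;L)$, then
\[
\langle\nu,\Ind(D)\rangle_\gamma=\int_{T_\mu^*Z^\gamma}\pi^*\big(c\,\Phi_{Z^\gamma}(\nu)\big)\wedge\AS_\gamma(\sigma(D)).
\]
\end{corollary}

\subsection{Formal properties}
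Changing the connections, or changing $a$ by a homotopy, changes $\AS_\gamma(a)$ by the differential of an invariant form with support proper over $X$. By Lemma \ref{average}(i), applied to fibre integration on $T_\mu^*X$, the right side in Theorem \ref{main} depends only on the symbol class. So does the left side, by Lemma \ref{symbols}(iii). We write $\Delta(\alpha,a)$ for the left side minus the right side. It is additive in $a\in\calK(Z)$.

\begin{lemma}\label{formal}
\begin{enumerate}[(i)]
\item Under base change, $\Delta(\alpha',q^*a)=\Delta(\pr_*\alpha',a)$.
\item For an invariant bundle $W$ on $M$, $\Delta(\alpha,W\otimes a)=\Delta(\alpha\wedge\ch_\gamma(W),a)$.
\item If $\alpha$ is supported in an invariant open set $Y\subset Z$, then $\Delta(\alpha,a)=\Delta(\alpha,a|_Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each side of the formula has these properties. For the right side, (i) follows from Lemma \ref{average}(ii), and the other two are clear. For the left side, (i) and (ii) follow from Propositions \ref{welldef} and \ref{chain}. For (iii), fix an invariant properly supported function on $Y\times_MY$ equal to $1$ near the diagonal. Multiplying the kernels of an operator and its parametrix by it gives an operator and a parametrix on $Y$. If the original operators are sufficiently small, the two idempotents \eqref{idem} agree along all chains that contribute to \eqref{defpair}.
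\end{proof}

\subsection{A lemma on the Bott symbol}
For a euclidean space $V$ and $x,\xi\in V$, let
\[
\beta(x,\xi):\textstyle\bigwedge^{\rm ev}(V\otimes\C)\to\bigwedge^{\rm odd}(V\otimes\C)
\]
be exterior multiplication by $x+i\xi$ plus its adjoint. It is invertible away from the origin. We use two classical facts.

\begin{itemize}
\item[(B1)] The $O(V)$-equivariant analytic index of $\beta$ is the trivial representation. This is the normalization axiom verified in \cite{as1}. Explicitly, let $\varrho\geq0$ be a radial function with $\varrho(0)>0$, supported in a small ball. Quantize $\beta(x,\varrho(x)\xi/|\xi|)$ by an $O(V)$-invariant operator equal to the bundle map $\beta(x,0)$ outside the ball, and choose the parametrix likewise. Then $P-e$ is supported in the square of the ball, and $\Tr(k(P-e))=1$ for all $k\in O(V)$.

\item[(B2)] Let $V=V_0\oplus N$ be a euclidean vector bundle with fibrewise $\Gamma$-action, where $V_0=V^\gamma$ has rank $n$. The formula for the Chern character of the Thom class \cite{as3} reads, in our conventions,
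\[
\int_{V_0\oplus V_0}\ch_\gamma(\beta)=(2\pi i)^n\,\Td(V_0\otimes\C)^{-1}\det(1-\gamma e^{-R_N})
\]
in the cohomology of the base.
\end{itemize}

\begin{lemma}\label{bott}
Suppose that $\sfG$ acts properly on $M$, and that $Z=V$ is an invariant euclidean vector bundle with zero section $j$. Let $\alpha$ be a closed invariant $L$-valued form on $V^\gamma$ whose support meets the closed unit ball bundle in a $\sfG$-compact set. Then the data for $\beta$ can be chosen so that the two relative cycles
\[
\tau^{\rm an}=\tau_PI,\qquad\tau^{\rm top}(\omega)=\int_{T^*_\mu X/M}\pi^*\omega\wedge\AS_\gamma(\beta)
\]
are supported in $|x|\leq\frac12$, and both satisfy $\langle\alpha,\tau\rangle=\int_Mc\,j^*\alpha$.
\end{lemma}

\begin{proof}
Splitting $M$ into invariant open and closed pieces, we may assume that the fibres of $V$ are all isomorphic to one representation $\R^r$ of $\Gamma$. Let $K\subset O(r)$ be the centralizer of the image of $\Gamma$; it contains that image. The $\Gamma$-equivariant frames form a principal $K$-bundle, on which we choose an invariant connection.

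On the analytic side, use the idempotent of (B1) in each fibre, with the associated connection $\nabla$. The support condition holds once the ball is small enough. Since $\nabla$ commutes with $P$ and $e$,
\[
\tau^{\rm an}(1)=\Tr\big(\gamma e^{-\nabla^2}(P-e)\big).
\]
This is the Taylor series of the function $A\mapsto\Tr(\gamma e^{-A}(P-e))$ on $\operatorname{Lie}K$, evaluated on the curvature. By (B1) it equals $1$.

On the topological side, use connections associated with $K$-invariant connections over $\R^r\oplus\R^r$ which $\beta$ intertwines outside a small ball. Both sides of (B2) are then invariant power series on $\operatorname{Lie}K$ evaluated on the curvature. These series agree, because (B2) holds for every principal $K$-bundle and the universal Chern--Weil map is injective. Hence $\tau^{\rm top}(1)=1$ as well.

Let $\tau$ be either cycle, and take $c$ pulled back from $M$. The radial homotopy gives $\alpha-\mu^*j^*\alpha=d\eta$ with $\eta$ invariant. Let $\varrho$ be a radial function supported in the unit ball and equal to $1$ near $|x|\leq\frac12$. Then $\varrho\eta$ has $\sfG$-compact support, and $\alpha-\mu^*j^*\alpha-d(\varrho\eta)$ vanishes near the support of $\tau$. By Lemma \ref{average}(i) and linearity over the base,
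\[
\langle\alpha,\tau\rangle=\int_Mc\,j^*\alpha\wedge\tau(1)=\int_Mc\,j^*\alpha.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $\sigma=\sigma(D)$, represented by a smooth morphism invertible off the zero section. We must show that $\Delta(\alpha,\sigma)=0$.

\subsubsection*{Step 1: Linearization.}
Put $V=T_\mu Z|_X=V_0\oplus N$, with $V_0=T_\mu X$. Let $S\to X$ be the fibrewise one point compactification of $V_0$, and put
\[
B=S\times_XS,\qquad q:B\to M.
\]
We write points of $B$ as $(z,u,v)$, with $u,v\in V_{0,z}\cup\{\infty\}$. The groupoid $\sfG$ acts properly on $B$. The fibres of $B\to X$ are closed, even dimensional and canonically oriented.

Compose the fibrewise exponential map with an invariant radial contraction which is the identity near the zero section. This gives an equivariant open embedding $V\subset X\times_MZ$ over $X$. It identifies
\[
Y:=B\times_XV
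\]
with an invariant open subset of the base change $B\times_MZ$. Let $(x,\xi)\in V_z\oplus V_z$ be the coordinates on the vertical cotangent bundle of $Y\to B$. The substitution $x\mapsto\lambda x$ is a homotopy from $q^*\sigma|_Y$ to the symbol
\[
a(\xi):=\sigma(z,\xi),
\]
which does not depend on $u,v,x$, and whose bundles are pulled back from $X$.

\subsubsection*{Step 2: Inserting a Bott class on the base.}
As in Lemma \ref{symbols}(ii), extend the morphism $\beta(-u,-v)$ of $\bigwedge(V\otimes\C)$ to a morphism $W^+\to W^-$ of invariant bundles on $B$. Put
\[
w=\ch_\gamma(W^+)-\ch_\gamma(W^-),\qquad J=\int_{B/X}w.
\]
The form $J$ on $X$ is closed, even and invariant. By (B2), its component of degree zero is $\pm(2\pi i)^n\det(1-\gamma|_N)\neq0$. So $J$ is invertible.

Let $\pr_2:X\times_MX\to X$ be the second projection. Choose a closed invariant form $U$ on $X\times_MX$, with values in the orientation bundle of the fibres of $\pr_2$, such that $\pr_{2*}U=1$. We require its support to be proper over the second factor and to lie in the neighbourhood $V_0$ of the diagonal. Such a form is obtained from a compactly supported $O(n)$-equivariant Thom form by the Chern--Weil construction with an invariant connection, using a thin tubular neighbourhood fibred by $\pr_2$.

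On $B\times_MX$ define
\[
\alpha'=U\wedge J^{-1}\wedge\pr^*\alpha,
\]
where $J^{-1}$ is pulled back through $B\to X$. This form is closed and invariant, has values in the line bundle $L$ of $\sfG\ltimes B$, and has $\sfG$-compact support in $Y^\gamma$. Integrating first over $(u,v)$ and then over $z$ gives $\pr_*(\alpha'\wedge w)=\alpha$. Lemma \ref{formal} and Step 1 now yield
\begin{equation}\label{step2}
\Delta(\alpha,\sigma)=\Delta(\alpha'\wedge w,a)=\Delta\big(\alpha',(W^+-W^-)\otimes a\big),
\end{equation}
where the last two terms refer to the family $Y\to B$.

\subsubsection*{Step 3: Rotation.}
Where $u$ and $v$ are finite, consider for $0\leq\theta\leq\pi/2$ the morphism
\[
a_\theta=\beta\big(x\sin\theta-u,\ \xi\sin\theta-v\cos\theta\big)\ \#\ a\big(\xi\cos\theta+v\sin\theta\big).
\]
It is invariant, since $\Gamma$ fixes $u$ and $v$. Its support is contained in
\[
\{\xi=0,\ v=0,\ u=x\sin\theta\}.
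\]
This set is closed in the product of $[0,\pi/2]$ with the whole vertical cotangent bundle of $Y$, and it is proper over $Y$. By Lemma \ref{symbols}(ii), $a_\theta$ extends to a homotopy of symbols on $Y$.

At $\theta=0$ we have $a_0=\beta(-u,-v)\#a(\xi)$. By Lemma \ref{symbols}(i), its class is that of the product of $W^+\to W^-$ with $a$. Since $a$ is itself a symbol, we may scale the first factor to zero. Hence $[a_0]=(W^+-W^-)\otimes[a]$.

At $\theta=\pi/2$ we have $a_{\pi/2}=\beta(x-u,\xi)\#a(v)$. Let $\widetilde\beta$ be the extension of $\beta(x-u,\xi)$ from $\{u\neq\infty\}$ to a symbol on $Y$. Let $F^+\to F^-$ be the extension of $a(v)$ from $\{v\neq\infty\}$ to $B$. The same argument gives $[a_{\pi/2}]=(F^+-F^-)\otimes[\widetilde\beta]$.

By \eqref{step2} and Lemma \ref{formal}(ii), we conclude that
\[
\Delta(\alpha,\sigma)=\Delta(\alpha'',\widetilde\beta),\qquad
\alpha''=\alpha'\wedge\big(\ch_\gamma(F^+)-\ch_\gamma(F^-)\big).
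\]

\subsubsection*{Step 4: Conclusion.}
Over $B_1=\{u\neq\infty\}$, the translation $x\mapsto x-u$ identifies $(Y,\widetilde\beta)$ with a euclidean vector bundle and its Bott symbol. The support of $\alpha''$ is $\sfG$-compact, so $|x|\leq C$ on it for some $C$. It therefore meets the tube $|x-u|\leq1$ in a $\sfG$-compact set lying over $\{|u|\leq C+1\}\subset B_1$.

Use the operator and parametrix of Lemma \ref{bott} over $B_1$. Outside the tube they are mutually inverse bundle maps, so they extend to $Y$ by the gluing of Lemma \ref{symbols}(ii). The extended operator has symbol class $[\widetilde\beta]$. Choose the connections on $Y$ to agree with those of Lemma \ref{bott} over $\{|u|<C+2\}$, keeping the Chern form supported in the tube.

Both relative cycles are now supported in the tube. Hence both terms of $\Delta(\alpha'',\widetilde\beta)$ are computed over $\{|u|\leq C+1\}$. By Lemma \ref{bott}, applied to $\sfG\ltimes B_1$, each equals $\int_{B_1}c\,j^*\alpha''$, where $j$ is the section $x=u$. Thus $\Delta(\alpha,\sigma)=0$. \qed

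\section{Examples}\label{examples}

In this section $Z$ is a proper cocompact $\sfG$-manifold with no additional symmetry, and $D$ is a $\sfG$-invariant elliptic operator. This is the setting of \cite{ppt}. The symmetry $\gamma$ will come from the isotropy of $\sfG$.

\subsection{Sectors}
A \emph{sector} is a $\sfG$-manifold $m:\Lambda\to M$, where $m$ need not be a submersion, with a smooth family of homomorphisms $\rho_l$ from $\Gamma$ to the isotropy group at $m(l)$, such that $\rho_{gl}=g\rho_lg^{-1}$. We call it \emph{proper} if $l\mapsto\rho_l(\gamma)$ is a proper map $\Lambda\to\sfG$.

The groupoid $\sfG\ltimes\Lambda$ acts properly on $Z_\Lambda=\Lambda\times_MZ$. The group $\Gamma$ acts by $h(l,z)=(l,\rho_l(h)z)$, and the two actions commute. Operators invariant under $\sfG$ pull back to operators invariant under both.

\begin{theorem}\label{sector}
Let $\Lambda$ be a proper sector, and give $\sfG\ltimes\Lambda$ any flat partial connection. Every $\nu\in H^\bullet_\calT(\sfG\ltimes\Lambda;L)$ defines a homomorphism $K_0(\Psi^{-\infty}_{\inv}(Z))\to\C$, and with $X=Z_\Lambda^\gamma$,
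\[
\langle\nu,\Ind(D)\rangle_\gamma=\int_{T^*_\mu X}\pi^*\big(c\,\Phi_X(\nu)\big)\wedge\AS_\gamma(\sigma(D)).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{global} and Theorem \ref{main}, it suffices to show that supports pulled back from $Z$ are $\gamma$-compact. Consider a chain of fixed length from $(l,z)$ to $(l,\rho_l(\gamma)z)$. After translating by $\sfG$, the point $z$ lies in a fixed compact set. Then so does the image of the whole chain in $Z$. Properness of the action confines $\rho_l(\gamma)$ to a compact set, and properness of the sector does the same for $l$.
\end{proof}

For example, let $\sfG$ be \'etale, let $\Gamma=\mathbb Z/r$, and let $\Lambda$ be the set of loops $g$ such that $g^r$ is a unit. It is closed in $\sfG$. It is a manifold, being locally the fixed point set of a diffeomorphism of finite order. The groupoid $\sfG\ltimes\Lambda$ is \'etale, so we may take $\calT=T\Lambda$. Theorem \ref{sector} then gives an index formula for every class in
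\[
H^\bullet\big(B(\sfG\ltimes\Lambda);o(T\Lambda)\big).
\]
For $r=1$ these are the classes occurring in Connes' theorem, although we do not compare the two pairings at the level of cochains.

\subsection{Lie groups}
Let $\sfG=G$ be a Lie group, with no assumption of unimodularity, reductivity or connectedness. If $\gamma\in G$ has a fixed point in $Z$, it generates a relatively compact subgroup, and Theorem \ref{main} applies to the action of the centralizer $G_\gamma$ on $Z$. Let $c$ be a cut-off density for this action. For an alternating homogeneous cocycle $\nu$ of $G_\gamma$ of degree $2k$, with values in $|\operatorname{Lie}G_\gamma|$, the cochain of Section \ref{vanest} is
\[
\varphi_\nu(z_0,\dots,z_{2k})=\int_{G_\gamma^{2k+1}}\nu(g_0,\dots,g_{2k})\prod_jc(g_j^{-1}z_j).
\]

\begin{theorem}\label{groups}
Suppose that $\gamma$ has a fixed point and that its conjugacy class is closed. Let $(P,e)$ be any $G$-invariant pair representing $\Ind(D)$, and let $\kappa$ be the kernel of $P-e$. Then
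\begin{multline*}
\frac{(2k)!}{k!}\int_{Z^{2k+1}}c(z_0)\,\varphi_\nu(z_0,\dots,z_{2k})
\tr\big(\gamma\kappa(\gamma^{-1}z_0,z_1)\cdots\kappa(z_{2k},z_0)\big)\\
=\int_{T^*Z^\gamma}\pi^*\big(c\,\Phi_{Z^\gamma}(\nu)\big)\wedge\AS_\gamma(\sigma(D)).
\end{multline*}
\end{theorem}

\begin{proof}
Since the conjugacy class is closed, the map $G_\gamma g\mapsto g^{-1}\gamma g$ is proper. Write the first point of a chain of fixed length as $gz$, with $z$ in a fixed compact set. Then $g^{-1}\gamma g$ moves $z$ within a compact set, so $G_\gamma g$ stays in a compact set. Hence $G$-invariant proper supports are $\gamma$-compact for $G_\gamma$. Now apply Remark \ref{explicit}, Proposition \ref{global} and Theorem \ref{main}.
\end{proof}

For discrete groups and Dirac operators this is the situation of \cite{ppst}, and for $k=0$ it is that of \cite{hw,ww}. No growth condition on $\nu$ is needed.

\begin{remark}
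Let $G=(U(1)\ltimes\C)\times\R^2$ act on $Z=\C\times\R^2\cong\C^2$. Let $\sigma_0$ be the Dolbeault symbol and $\chi$ the standard character of $U(1)$, and take $[\sigma(D)]=(\chi-1)[\sigma_0]$. The bundle defined by $\chi$ has an invariant flat connection, so all pairings of \cite{ppt} vanish. For $1\neq\gamma\in U(1)$ we have $Z^\gamma=\R^2$. The form $\AS_\gamma(\sigma(D))$ is a two-form in the covariables only, with nonzero integral. So the orbital integral vanishes too, while the pairing with the area cocycle of $G_\gamma=U(1)\times\R^2$ does not.
\end{remark}

\subsection{Principal bundles and the symbol class}
Let $\mathcal P\to B$ be a principal $\sfG$-bundle over a closed manifold, with arbitrary moment map, on which $\Gamma$ acts by gauge transformations. Invariant operators and symbols on $Z$ induce $\Gamma$-invariant ones on the family
\[
Z_B=(\mathcal P\times_MZ)/\sfG\to B,
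\]
compatibly with localized indices. Apply Theorem \ref{main} to the unit groupoid of $B$, with $\calT=TB$. Every $\alpha\in H_c^\bullet(Z_B^\gamma;o(TB))$ then gives a homomorphism
\begin{equation}\label{test}
\langle\alpha,\cdot\,\rangle_\gamma:\ K_0^{\loc}(\Psi^{-\infty}_{\inv}(Z))\to\C,
\end{equation}
whose value on index classes is given by \eqref{intro}.

\begin{theorem}\label{complete}
Suppose that $Z$ carries an invariant vector bundle on whose fibres the stabilizers act faithfully. Then $a\in\calK(Z)$ is a torsion class if and only if all the homomorphisms \eqref{test} vanish on $\Ind_{\loc}(a)$. In particular, the localized index map is rationally injective.
\end{theorem}

\begin{proof}
Only one implication needs proof, so assume that all these numbers vanish. Let $F$ be the unitary frame bundle of the given bundle, with structure group $K=U(r)$. The groupoid acts freely and properly on $F$. Hence $S=F/\sfG$ is a closed $K$-manifold, $T_\mu^*Z$ descends to a $K$-bundle $V\to S$, and $\calK(Z)=K^0_K(V)$.

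Let $\gamma\in K$, let $\Gamma$ be the closed subgroup it generates, and let $C$ be its centralizer. Let $E$ be a Stiefel manifold with its free $K$-action, and put
\[
B=(E\times S^\gamma)/C,\qquad\mathcal P=(E\times F|_{S^\gamma})/C.
\]
The action of $\Gamma$ on $F$ induces gauge transformations of $\mathcal P\to B$. The projection $F\to Z$ gives a section $j$ of $Z_B^\gamma\to B$, along which the vertical cotangent bundle is $(E\times V^\gamma)/C$.

Take for $\alpha$ the product of a Thom class of $j$ with an arbitrary class on $B$, twisted by the appropriate orientation bundles. The factors of $\AS_\gamma$ other than $\ch_\gamma$ are invertible. So Theorem \ref{main}, Poincar\'e duality on $B$ and the Thom isomorphism show that $\ch_\gamma(a)=0$ in $H_c^\bullet((E\times V^\gamma)/C)$. Regard $K_K^0(V)$ as a direct summand of $K_K^0(\overline V)$, where $\overline V$ is the sphere bundle of $V\oplus\R$. Since $E$ can be arbitrarily highly connected, we obtain
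\begin{equation}\label{vanish}
\ch_\gamma(a)=0\ \text{ in }\ \prod_jH_C^{2j}(\overline V{}^\Gamma;\C),\qquad\text{for all }\gamma\in K.
\end{equation}

We now use the untwisted case of \cite[Thm.~3.9]{fht}. Maximal ideals of $R(K)\otimes\C$ are represented by normal elements $g\in K_\C$. The algebraic group generated by $g$ is the complexification of a topologically cyclic group $\Gamma\subset K$; let $C$ be its centralizer. The cited theorem identifies the completion of $K_K^0(\overline V)\otimes\C$ at $g$ with $\prod_jH_C^{2j}(\overline V{}^\Gamma;\C)$. The class $a$ corresponds to the finite sum
\[
\ch_g(a)=\sum_\chi\chi(g)\ch(a_\chi),
\]
where the $a_\chi$ are the $\Gamma$-isotypic parts of $a$ on the fixed point set.

This sum is a regular function on $\Gamma_\C$. The component of $g$ generates $\pi_0(\Gamma_\C)$, so the topological generators of $\Gamma$ are Zariski dense in that component. By \eqref{vanish}, $\ch_g(a)=0$. Thus $a$ vanishes in the completion at every maximal ideal. Since $K_K^0(\overline V)\otimes\C$ is finitely generated over the noetherian ring $R(K)\otimes\C$, Krull's theorem gives $a\otimes1=0$.
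\end{proof}

\begin{remark}
The hypothesis holds whenever the stabilizers act faithfully on $T_\mu Z$, in particular for free actions. It also holds for every proper action of a Lie group $G$ with finitely many components. Indeed, by \cite{abels} there is an equivariant map $Z\to G/K_0$ with $K_0$ maximal compact, and one pulls back the bundle associated with a faithful representation of $K_0$.

Both extensions made in this paper are needed for Theorem \ref{complete}. For a finite group acting on a point, the pairings with $\gamma=1$ see only the dimension of a virtual representation. For the unit groupoid of a closed manifold $M=Z$, the pairings with $\calT=0$ see only the rank of a virtual bundle.
\end{remark}

\end{document}
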